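# STATIONARY PROCESSES WITH TRIVIAL TAIL HAVE STANDARD GENERATORS

Claude

*Autonomous unpublished manuscript*

We determine which finite-valued stationary processes acquire a standard filtration after an invertible stationary recoding: they are exactly those with trivial tail. More strongly, every K-automorphism of finite entropy has a finite generator whose natural filtration is that of an i.i.d. sequence. When the entropy is $\log 2$, this sequence can be fair coin tossing. We also show that a generic finite partition of a K-automorphism has a standard filtration, and that the generator in Krieger's theorem can be chosen with this property. The proofs combine the weak Pinsker theorem with a coupling construction.

**1. Introduction and notation.** Let $T$ be an automorphism of a nonatomic Lebesgue space $(\Omega,\mathcal A,\mathbb P)$. A *process of $T$* is a sequence $X=(X_n:n\in\mathbb Z)$ with $X_n=X_0\circ T^n$, finite-valued unless we say otherwise. It is a *generator* if it generates $\mathcal A$, so any two generators are invertible stationary recodings of one another. We write $\mathcal F^X_n=\sigma(X_k:k\le n)$ and $\mathcal F^X=(\mathcal F^X_n:n\le 0)$.

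DEFINITION 1. A filtration is of *product type* if it is the natural filtration of a sequence of independent r.v.'s. It is *standard* if some isomorphic copy of it is immersed in the natural filtration of i.i.d. uniform r.v.'s (see [8, 23]).

Product type implies standard, and standard implies that the tail is trivial. Wiener conjectured that a trivial tail suffices to produce a stationary process from i.i.d. noise. This is false for stationary representations (see [21]), and Vershik showed that a trivial tail does not give standardness either [23, 24].

For a generator, triviality of the tail means that $T$ is a K-automorphism, so it survives recoding. Standardness behaves differently: the Bernoulli 2-shift is generated by a nonstandard stationary filtration [12]. One is led to ask which automorphisms have *some* generator with a standard filtration.

Bressaud, Maass, Martinez and San Martin [2] proved standardness under a condition on the decay of memory, and further sufficient conditions are given in [4, 5]. The proof in [2] displays the process as a factor of an i.i.d. sequence, so it only reaches Bernoulli automorphisms. The closest earlier result is due to Feldman and Rudolph [9]. They proved standardness for certain skew products with rank one fiber, and obtained a non-Bernoulli example. In the other direction, the usual filtration of the $[T,T^{-1}]$ transformation is not standard [11].

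Our main result, Theorem 14 in Section 6, shows that the K-property is the only restriction, even for product type. *If $p$ is a finite positive probability vector with two equal entries, then every K-automorphism of entropy $H(p)$ has a finite generator $X$ with $\mathcal F^X=\mathcal F^W$, where $(W_n:n\le0)$ is i.i.d. with law $p$.* Every finite positive entropy is covered, and the condition on $p$ is necessary. In Theorem 10 of Section 5 we show that standardness is generic among the processes of a K-automorphism, and that a standard generator exists on any alphabet $A$ with $h(T)<\log|A|$.

The idea is as follows. A trivial tail lets us couple two copies of a process at a prescribed place, provided a long block is revealed in a single step. This is the mechanism of Vershik's lacunary theorem [23]. On a finite alphabet, however, a block must be revealed letter by letter. In Section 3 we show how to do this without losing the coupling: we first narrow the block down to a short list of candidates, and then choose among them by a random walk on a symmetric group. In Section 4 we apply this procedure to a factor of small entropy, so that it occupies a small fraction of the time axis. Baire's theorem does the rest. Storing information in a sparse set of places is a classical device [14, 19], and so is the use of category in isomorphism theory [3].

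We write $X[i;j)=(X_k:i\le k<j)$, and similarly for other intervals. Laws are denoted by $\mathcal L$, and $\|\mu-\nu\|=\sup_E|\mu(E)-\nu(E)|$. For two words of equal length, $\bar d$ is the proportion of places where they differ. For two laws on words, $\bar d$ is the least mean of this proportion over all couplings. The set $\mathcal P(A)$ of $A$-valued processes of $T$ is complete for $d(X,X')=\mathbb P(X_0\ne X'_0)$, and the entropy $h(X)$ is continuous on it. Fano's inequality reads $H(X_0|X'_0)\le\psi(d(X,X'))$, where $\psi(t)=H(t,1-t)+t\log|A|$.

Besides classical entropy theory (see [18]), we use three results.

(A) *Cosiness.* A *sequential coupling of $X$ from time $-n$* is a pair $(X^1_k,X^2_k)_{k\le0}$ with two properties. First, $X^1(-\infty;-n]$ and $X^2(-\infty;-n]$ are independent copies of $X(-\infty;-n]$. Second, for $-n<k\le0$ and $i=1,2$, the law of $X^i_k$ given both pasts is the transition law of $X$ evaluated at the past of $X^i$. Put
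$$\alpha_m(X)=\inf\mathbb P\big(X^1(-m;0]\ne X^2(-m;0]\big),\tag{1}$$
the infimum being over all $n\ge m$ and all such couplings. Then $\mathcal F^X$ is standard if and only if $\alpha_m(X)=0$ for all $m$. This is the I-cosiness criterion of [8], Theorem 2, applied to the dense class of cylinder functions.

(B) *Splitting.* Let $T$ be ergodic with $0<h(T)<\infty$, and let $\gamma>0$. There are independent processes $Y$ and $\xi$ of $T$, which together generate $\mathcal A$, such that $\xi$ is i.i.d., $h(Y)>0$, and $Y[0;n)$ takes at most $e^{\gamma n}$ values for large $n$. We call $(Y,\xi)$ a *$\gamma$-splitting*. Indeed, Austin's weak Pinsker theorem [1] writes $T$ as the product of a Bernoulli shift and a system of entropy less than $\gamma$. Transferring a small Bernoulli factor makes the latter entropy positive. By [15], that system is isomorphic to a uniquely ergodic subshift, whose topological entropy is then less than $\gamma$.

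(C) *Intermediate factors.* Let $Y$ be ergodic and finite-valued, and let $V$ be an i.i.d. sequence independent of $Y$. Let $X'$ be a finite-valued factor of $(Y,V)$ which determines $Y$. Then $\sigma(X')$ is generated by $Y$ and an i.i.d. process independent of $Y$. This is Thouvenot's theorem [22]. The case of real-valued $V$ follows from the finite-valued one, since relative Bernoullicity passes to $d$-limits. By Ornstein's theorem, the i.i.d. process can be given any marginal of entropy $h(X')-h(Y)$.

**2. Continuity and copying.** We first show that smallness of $\alpha_m$ is an open condition.

LEMMA 2. *Fix $n$ and put $\mu^X=\mathcal L(X(-n;0]\,|\,\mathcal F^X_{-n})$. If $X,X'\in\mathcal P(A)$ and $t=d(X,X')$, then*
$$\mathbb E\|\mu^X-\mu^{X'}\|\le nt+\sqrt{2n\psi(t)}.\tag{2}$$
*Moreover, each $\alpha_m$ is upper semicontinuous on $\mathcal P(A)$.*

PROOF. Let $\mathcal B=\mathcal F^X_{-n}\vee\mathcal F^{X'}_{-n}$. By Fano's inequality,
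$$H(X(-n;0]\,|\,\mathcal B)\ge nh(X,X')-n\psi(t)\ge H(X(-n;0]\,|\,\mathcal F^X_{-n})-n\psi(t).$$
Pinsker's inequality gives $\mathbb E\|\mathcal L(X(-n;0]\,|\,\mathcal B)-\mu^X\|\le\sqrt{n\psi(t)/2}$, and the same holds for $X'$. The two laws conditioned on $\mathcal B$ are at mean distance at most $nt$. This proves (2).

For laws $\mu,\nu$ on $A^n$, consider the couplings in which, given both prefixes, each next symbol has its conditional law given its own prefix. Let $e(\mu,\nu)$ be the least probability, among these, that the words formed by the last $m$ symbols differ. An optimal coupling can be chosen measurably by backward induction. Hence, for fixed $n$, the infimum in (1) equals
$$\iint e\big(\mu^X(\omega_1),\mu^X(\omega_2)\big)\,d\mathbb P(\omega_1)\,d\mathbb P(\omega_2).\tag{3}$$
The function $e$ is upper semicontinuous. Indeed, let $(\mu_k,\nu_k)\to(\mu,\nu)$. At each pair of prefixes charged by an optimal coupling of $(\mu,\nu)$, the one-step laws converge, so we can choose one-step couplings which converge too. The resulting couplings of $(\mu_k,\nu_k)$ tend to the optimal one.

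By (2) and Fatou's lemma, (3) is upper semicontinuous in $X$. So is its infimum over $n$. $\square$

The next lemma, in the spirit of [3], allows us to build a process on another space and then copy it into $T$.

LEMMA 3. *Let $(Y,\xi)$ be a $\gamma$-splitting of $T$ and let $X\in\mathcal P(A)$. Let $X'$ be an $A$-valued process as in* (C), *with $h(X')=h(T)$. Assume there is a stationary joining of $(Y,\xi)$ and $(Y,X')$ in which the two copies of $Y$ coincide and $\mathbb P(X_0\ne X'_0)<\varepsilon$. Then $T$ has a generator $X''$ with the law of $X'$ and $d(X,X'')<\varepsilon$.*

PROOF. By (C), $\sigma(X')=\sigma(Y,\xi')$, where $(Y,\xi')$ has the law of $(Y,\xi)$. Write $X_0=\Phi(Y,\xi)$ and $X'_0=\Phi'(Y,\xi')$. It suffices to find a process $\xi''$ of $T$ such that $(Y,\xi'')$ is a generator with the law of $(Y,\xi)$ and $\mathbb P(\Phi(Y,\xi)\ne\Phi'(Y,\xi''))<\varepsilon$.

Fix $\zeta>0$. Choose $R$ and functions $\Phi_R,\Phi'_R$ which agree with $\Phi,\Phi'$ with probability greater than $1-\zeta$, and which use only the coordinates $[-R;R]$ of their second argument. Let $C$ be the alphabet of $\xi$ and let $\lambda=\mathcal L(\xi[0;n))$. For a trajectory $y$ and $u,v\in C^n$, let $n\,k_y(u,v)$ be the number of $i\in[R;n-R)$ such that $\Phi_R$, applied to $(y,u)$ shifted by $i$, differs from $\Phi'_R$, applied to $(y,v)$ shifted by $i$. The function $k_y$ is $(2R+1)$-Lipschitz in $v$ for $\bar d$.

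A *type* is a class of words having the same letter counts. Put
$$k^*(y)=\min_\phi\int k_y(u,\phi(u))\,d\lambda(u),$$
where $\phi$ ranges over the permutations of $C^n$ which preserve every type. These permutations preserve $\lambda$.

In the joining, condition on $Y=y$. Both $u=\xi[0;n)$ and $v=\xi'[0;n)$ have law $\lambda$. Condition further on $u$ belonging to a type $\mathbf t$. Then $u$ is uniform on $\mathbf t$, and the laws of $u$ and $v$ have densities at most $1/\lambda(\mathbf t)$ with respect to $\lambda$.

Marton's inequality [17] says that a law with relative entropy $a$ with respect to the product measure $\lambda$ is within $\bar d$-distance $\sqrt{a/(2n)}$ of $\lambda$. We can therefore adjoin a word $w$, uniform on $\mathbf t$, with
$$\mathbb E\,\bar d(v,w)\le\sqrt{2\log(1/\lambda(\mathbf t))/n}.$$
By Birkhoff's theorem on doubly stochastic matrices, the law of $(u,w)$ is a mixture of graphs of permutations of $\mathbf t$. One of these permutations costs no more than the mixture. There are at most $(n+1)^{|C|}$ types, so averaging gives
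$$\mathbb E\,k^*(Y)\le\mathbb P(X_0\ne X'_0)+2\zeta+(2R+1)\sqrt{2|C|\log(n+1)/n}.\tag{4}$$

Since $Y$ is aperiodic, the strong Rokhlin lemma provides a $\sigma(Y)$-measurable tower of height $n$ and measure greater than $1-\zeta$, whose base is independent of $\lfloor k^*(Y)/\zeta\rfloor$. On each passage through the tower, apply to the corresponding word of $\xi$ the optimal permutation for the trajectory of $Y$ seen from the base. Leave $\xi$ unchanged elsewhere, and call the result $\xi''$.

Given $Y$, this map is invertible and preserves the law of $\xi$. So $(Y,\xi'')$ is a generator with the right law, and
$$\mathbb P\big(\Phi(Y,\xi)\ne\Phi'(Y,\xi'')\big)\le\mathbb E\,k^*(Y)+4\zeta+2R/n.$$
By (4), this is less than $\varepsilon$ for small $\zeta$ and large $n$. $\square$

**3. A sampling procedure.** Let $p$ be a strictly positive probability vector on a finite set $B\supseteq\{0,1\}$, with $p(0)=p(1)$, and put $\rho=\max p<1$. The elements of $B$ are called *letters*. Random letters are i.i.d. with law $p$ unless we say otherwise. Let $c\mapsto\bar c$ exchange $0$ and $1$ and fix the other letters.

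DEFINITION 4. A sequence of letters $c^2$ is a *twist* of $c^1$ if each $c^2_k$ equals $c^1_k$ or $\overline{c^1_k}$, the choice being determined by what was observed before time $k$.

A twist of random letters is again a sequence of random letters. Twists can imitate any permutation of a suitably chosen index. Our argument is related to the coupling of circular Brownian motions in [7].

LEMMA 5. *For every $D\ge1$ and $\zeta>0$ there are $s$ and $I:B^s\to\{1,\dots,D\}$ with the following properties. If $c^1$ consists of $s$ random letters, the law of $I(c^1)$ is within $\zeta$ of the uniform law. Moreover, for every permutation $\sigma$ of $\{1,\dots,D\}$ there is a twist $c^2$ of $c^1$ such that*
$$\mathbb P\big(I(c^2)=\sigma(I(c^1))\big)>1-\zeta.$$

PROOF. Let $g_1,g_2,\dots$ run periodically through all $D!$ permutations. To a word $c$ associate $\pi_0=\mathrm{id}$ and
$$\pi_k=\pi_{k-1}g_k\ \text{ if } c_k=1,\qquad \pi_k=\pi_{k-1}\ \text{ otherwise}.$$
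Choose $s'$ so that $s'$ random letters contain $D!$ consecutive zeros with probability greater than $1-\zeta$. Choose $s>s'$ and a function $J$ of the last $s-s'$ letters whose law is within $\zeta$ of uniform on $\{1,\dots,D\}$. Set $I=\pi_{s'}(J)$. The first property follows because $J$ is independent of $\pi_{s'}$.

Given $\sigma$, let $\pi^1,\pi^2$ be the walks associated to $c^1,c^2$, and put $\Delta_k=(\pi^2_k)^{-1}\sigma\pi^1_k$. Define $c^2_k=\overline{c^1_k}$ if $k\le s'$ and $\Delta_{k-1}=g_k\ne\mathrm{id}$, and $c^2_k=c^1_k$ otherwise.

Once $\Delta_k$ is the identity, it remains so. If $c^1_k=0$, then $\Delta_k=\mathrm{id}$ when $\Delta_{k-1}=g_k$, and $\Delta_k=\Delta_{k-1}$ in all other cases. Thus $D!$ consecutive zeros among the first $s'$ letters of $c^1$ force $\pi^2_{s'}=\sigma\pi^1_{s'}$. Both words give the same $J$, so the result follows. $\square$

Subdivide $[0,1)$ repeatedly into half-open intervals, in the proportions $p$. Random letters are then the *digits* of a uniform point, and $k$ digits locate this point in an interval of length at most $\rho^k$. Sums of such points are taken modulo 1.

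Fix $I$ as in Lemma 5 and an integer $b$. A *packet* is a word of $2b+s$ letters. Let $\mu$ be a law on a finite ordered set $\Sigma$, and let $\chi_\mu:[0,1)\to\Sigma$ be its quantile function. We sample from $\mu$ by reading random packets as follows.

- The first packet gives, in this order, the first $b$ digits of a point $G$, the first $b$ digits of a point $\Theta$, and the argument of $I$. Let $\widehat G,\widehat\Theta$ be the left endpoints of the two intervals so determined.
- The later packets give the remaining digits of $G$.
- Put $U=G+I\widehat\Theta$. We stop after the least number $S\ge1$ of packets for which $\chi_\mu$ is constant on the arc of values still possible for $U$. The output is $\chi_\mu(U)$.

The string of packets read is called a *run for $\mu$*. Since $G$ is uniform and independent of $(I,\widehat\Theta)$, the point $U$ is uniform and the output has law exactly $\mu$. If $S>k$, then $U$ is within $\rho^{kb}$ of one of the at most $|\Sigma|$ discontinuities of $\chi_\mu$ on the circle. Hence
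$$\mathbb P(S>k)\le2|\Sigma|\rho^{kb}.\tag{5}$$

The point of the next lemma is that a single procedure serves every function $f$. Only the twist depends on $f$. The pairwise independent points in the proof are the two-point sampling of [6].

LEMMA 6. *Let $\mu^1,\mu^2$ be laws on $\Sigma$, let $F$ be finite, and let $f:\Sigma\to F$. A random packet $c^1$ has a twist $c^2$ with the following property. Outside an event of probability at most*
$$\|f_*\mu^1-f_*\mu^2\|+\sqrt{|F|/D}+2\zeta+8D^2|\Sigma|\rho^b,\tag{6}$$
*the runs for $\mu^1$ and $\mu^2$ beginning with $c^1$ and $c^2$ both stop after one packet, and their outputs have the same image under $f$.*

PROOF. Leave the first $2b$ letters unchanged. For the analysis, complete them with independent digits to obtain independent uniform points $G,\Theta$. The points $U_j=G+j\Theta$, $1\le j\le D$, are uniform and pairwise independent. Let $\epsilon^i$ be the empirical law of the list $(f(\chi_{\mu^i}(U_j)):j\le D)$. Computing variances gives
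$$\mathbb E\|\epsilon^i-f_*\mu^i\|\le\frac12\sum_{a\in F}\sqrt{f_*\mu^i(a)/D}\le\frac12\sqrt{|F|/D}.\tag{7}$$

Outside an event of probability at most $8D^2|\Sigma|\rho^b$, no $U_j$ is within $(D+1)\rho^b$ of a discontinuity of $\chi_{\mu^1}$ or $\chi_{\mu^2}$. In that case both runs stop after one packet, whatever the last $s$ letters are, and index $j$ gives the output $\chi_{\mu^i}(\widehat G+j\widehat\Theta)=\chi_{\mu^i}(U_j)$.

The lists $a^i_j=f(\chi_{\mu^i}(\widehat G+j\widehat\Theta))$ are known after $2b$ letters. Choose $\sigma$ to maximize the number of $j$ with $a^2_{\sigma(j)}=a^1_j$. Outside the exceptional event, the proportion of unmatched $j$ is $\|\epsilon^1-\epsilon^2\|$. Twist the last $s$ letters as in Lemma 5. Given such $G$ and $\Theta$, the probability that $a^2_{I(c^2)}\ne a^1_{I(c^1)}$ is at most $\|\epsilon^1-\epsilon^2\|+2\zeta$. Together with (7), this gives (6). $\square$

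**4. A framed process.** In this section $T$ is a K-automorphism of finite entropy, $X\in\mathcal P(A)$, and $(Y,\xi)$ is a $\gamma$-splitting. In particular, $Y$ has trivial tail. We put $\kappa=9+16/\log(1/\rho)$ and assume $\kappa\gamma<1$. We construct a process $X'$ close to $X$ for which $\alpha_m(X')$ is small. Two cases are treated together.

- *Case I.* Here $A\supseteq B=\{0,1\}$ and $p=(1/2,1/2)$. The *bit* of a symbol $a\in A$ is $\mathbf 1(a\ne0)$. To write a bit or a letter at place $n$ means to set $X'_n$ equal to it.
- *Case II.* Here $A=B\times\{0,1\}$, so a symbol consists of a letter and a bit. To write the letter $c$ means to set $X'_n=(c,1)$. To write the bit $z$ means to set $X'_n=(c,z)$, with $c$ a fresh random letter.

Fix $L$ and, for each value $y$ of $Y[0;L)$, a law $\nu_y$ on $A^L$ carried by words whose last bit is 1. In Case II we require $\nu_y$ to be *predictable*: its letters are i.i.d. with law $p$, and each bit is a function of the letters at strictly earlier places. Fix also $D,\zeta,s,I$ as in Lemma 5.

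Let $N$ be large and $b=\lceil2\gamma N/\log(1/\rho)\rceil$. In this section $o(1)$ refers to $N\to\infty$ and is uniform in the family $(\nu_y)$.

The time axis is cut into *frames* $[\tau_j;\tau_{j+1})$, with $\tau_0\le0<\tau_1$. Each frame contains, in this order:

1. a marker, made of the bits $1\,0^M\,1$;
2. a length letter, the frame having length $N+1$ if this letter is 1 and length $N$ otherwise;
3. two packets;
4. a report of $\lceil4\gamma N\rceil$ bits;
5. as many *cells* of $L$ places as fit in the first $N$ places of the frame;
6. bits equal to 1, up to the end.

Here $M$ is $L$ plus the total length of items 2–4. Thus $M$ consecutive zero bits occur only in markers. Items 1–4 have total length $N_0\sim(\kappa-1)\gamma N$, so for large $N$ the places outside cells have density at most $\kappa\gamma$. We now fill in the frames.

*The clock.* The times $\tau_j$ and the length letters form the stationary renewal process driven by random letters, independent of $Y$. This clock is a function of a finite irreducible aperiodic Markov chain, hence a factor of an i.i.d. sequence [20].

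*The packets.* Put $y_j=Y[\tau_j;\tau_{j+1})$. Let $\mu_j$ be its conditional law given the clock and $Y(-\infty;\tau_j)$. It is a law on a set $\Sigma$ of at most $e^{\gamma(N+1)}$ words, so $|\Sigma|\rho^b=o(1)$. Given $Y$ and the clock, draw independently for each $j$ a run for $\mu_j$ conditioned to have output $y_j$. Call it run $j$, and let $S_j$ be its number of packets.

These packets join a queue at time $\tau_j$. Each frame displays the first two packets of the queue and removes them. If the queue holds only one, the second displayed packet is a *dummy*, made of fresh random letters. The number $Q_j$ of packets waiting just before $\tau_j$ is the stationary solution [16] of $Q_{j+1}=(Q_j+S_j-2)^+$, namely
$$Q_j=\sup_{i\le j}\ \sum_{k=i}^{j-1}(S_k-2).$$
Conditionally on $\tau_0=0$, the sequence $(S_j)$ is stationary and ergodic, and (5) gives $\mathbb E(S_0-1)=o(1)$. So $Q_j$ is finite, and the maximal ergodic inequality gives $\mathbb P(Q_0>0)\le\mathbb E(S_0-1)$ under the same conditioning.

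Call frame $j$ *regular* if $Q_j=0$ and $S_j=1$, that is, if it contains a dummy. Removing the conditioning multiplies the probabilities of these events by at most $(N+1)/N$. Therefore
$$\mathbb P(\text{frame }0\text{ is not regular})=o(1).\tag{8}$$
In particular, there are infinitely many regular frames in both directions.

*The report.* For each of the two packets, the report says whether it is a dummy and whether it ends a run. In the latter case it gives the output of that run. There are at most $(2+2e^{\gamma(N+1)})^2\le2^{4\gamma N}$ possible reports, so they fit.

*The cells.* These are filled independently. A cell of a regular frame receives a word with law $\nu_y$, where $y$ is the word of $Y$ at the places of that cell. In other frames we use $\nu_{y_*}$, for a fixed word $y_*$.

This defines $X'$ as a factor of $(Y,V)$, where $V$ is an i.i.d. sequence independent of $Y$. We next read the construction forward in time.

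LEMMA 7. *The process $X'$ determines $Y$. The past $X'(-\infty;n)$ determines the position of $n$ in its frame, and given this past:*

(i) *a letter in item 2 or 3 has law $p$;*

(ii) *a bit in item 1, 4 or 6 is determined;*

(iii) *a symbol in a cell follows the conditional probabilities of the law $\nu_y$ used in that cell, and this law is determined before the cell begins.*

*The past up to the length letter of frame $j$, included, determines whether $Q_j=0$. If so, it also determines $\mu_j$.*

PROOF. A marker locates the beginning of an earlier frame, and the length letters locate the following ones. The reports list the blocks $y_i$ in order. The block reported in a regular frame is the block of that frame, and this fixes the position in time of all reported blocks. Every block is eventually reported, so $X'$ determines $Y$.

Consider the time when the packets of frame $j$ begin, and let $i\le j$ be the first run not yet completed. The past determines $i$, $Y(-\infty;\tau_i)$, the law $\mu_i$, and the packets of run $i$ already displayed. Since $Q_j=0$ means $i=j$, the last assertion follows. As each new packet is read, one can compute whether it ends its run and with which output. So the report is determined before it is written, as are the regularity of the frame and, in a regular frame, the block $y_j$. This proves (ii) and (iii).

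Given that a frame begins at a certain time, its length letter is independent of $Y$, of the earlier clock and of all other earlier draws. This proves (i) for item 2.

For item 3, fix $k$ and condition on the clock, on $Y(-\infty;\tau_k)$, on the runs of index less than $k$, and on $X'(-\infty;\tau_k)$. These data were produced from $Y(-\infty;\tau_k)$ and randomness independent of $Y$. Hence $y_k$ still has law $\mu_k$, and run $k$ is an unconditioned run for $\mu_k$. By induction, the runs $k,k+1,\dots$ and their outputs can be generated by applying the procedure of Section 3 repeatedly to a stream of random packets.

If frame $k-1$ is regular, every packet displayed from frame $k$ on is either the next packet of this stream or a dummy. The choice is determined beforehand, and the cells use only outputs already obtained. Hence each letter of these packets has law $p$ given all that precedes it. The regularity of frame $k-1$ is visible in $X'(-\infty;\tau_k)$, and it occurs for arbitrarily negative $k$. This proves (i). $\square$

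To compare $X'$ with $X$, put
$$\Lambda_y=\mathcal L(X[0;L)\,|\,Y[0;L)=y),\qquad\delta=\mathbb E\,\bar d\big(\nu_{Y[0;L)},\Lambda_{Y[0;L)}\big).\tag{9}$$
Since $(Y,\xi)$ is a generator, there are functions $\Gamma_L$ such that
$$e_L=\mathbb E\,\bar d\big(X[0;L),\Gamma_L(Y[0;L),\xi[0;L))\big)\to0\qquad\text{as }L\to\infty.$$

LEMMA 8. *There is a joining as in Lemma 3 with*
$$\mathbb P(X_0\ne X'_0)\le\delta+2e_L+\kappa\gamma+o(1).$$

PROOF. Glue an optimal coupling of $\nu_y$ and $\Lambda_y$ to the conditional law of $(X[0;L),\xi[0;L))$ given $Y[0;L)=y$. We obtain a coupling of a word $w$ with law $\nu_y$ and a word $u$ with the law of $\xi[0;L)$. After averaging over $y$, it satisfies $\mathbb E\,\bar d(w,\Gamma_L(y,u))\le\delta+e_L$.

In each cell of a regular frame, use this coupling to attach a word $u$ to the word of $X'$, independently for different cells. Let $\xi$ equal $u$ there, and draw $\xi$ independently at all other places. Given $Y$, the clock and the runs, the sequence $\xi$ is i.i.d. with the correct law. So $(Y,\xi)$ has the correct law, is independent of the clock, and defines a copy of $X$.

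The positions of the cells depend only on the clock. Therefore the cells of regular frames contribute at most $\delta+2e_L$ to $\mathbb P(X_0\ne X'_0)$. By (8), the other places have density at most $\kappa\gamma+o(1)$. $\square$

LEMMA 9. *Let $m\ge1$ and $R=m+L$. Let $F$ be the set of values of $Y[-R;R]$, and assume $D\ge|F|/\zeta^2$. Then $X'$ has a sequential coupling $(X^1,X^2)$ with*
$$\mathbb P\big(X^1(-m;0]\ne X^2(-m;0]\big)\le\kappa\gamma+3\zeta+o(1).$$
*In Case II, the letters of $X^2$ after the initial time of the coupling are a twist of those of $X^1$.*

PROOF. Start at time $-n$. Except in one packet, we use the following rule. In Case I, the copies receive the same symbol when their transition laws coincide, and independent symbols otherwise. In Case II, they receive the same letter. This is allowed because, by Lemma 7, every letter has law $p$ given the past and every bit is determined by the past.

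As long as the frames of the two copies begin at different times, their length letters are drawn at different times. So the clocks evolve as independent aperiodic renewal processes until they meet. Afterward they receive the same length letters and stay together. We choose $n$, depending on $N$, so that they meet before time $-2N$ with probability $1-o(1)$.

Consider the common frame containing time 0, just after its length letter. Suppose that its cells cover $[-R;R]$ and that $Q_0=0$ in both copies. By Lemma 7 this event is known at that moment, and so are the two laws $\mu_0^1,\mu_0^2$. By (8), the event has probability at least $1-\kappa\gamma-o(1)$. On it, couple the first packets of the frame by Lemma 6, where $f$ restricts a block to the places $[-R;R]$.

If this coupling succeeds, both frames are regular and their blocks agree on $[-R;R]$. Every cell meeting $(-m;0]$ lies in $[-R;R]$, so it has the same law in both copies. Our rule then fills it with the same word, and $X^1(-m;0]=X^2(-m;0]$.

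It remains to bound the mean of (6). Its last three terms add up to at most $3\zeta+o(1)$. On the event considered, $\tau_0\le-N_0$. Since the clock is independent of $Y$, the first term contributes at most
$$2\sup_{a\ge N_0}\mathbb E\big\|\mathcal L(Y[-R;R]\,|\,Y(-\infty;-a))-\mathcal L(Y[-R;R])\big\|.$$
This is $o(1)$ by the backward martingale theorem, because $Y$ has trivial tail. $\square$

**5. Generic processes of a K-automorphism are standard.** We now use Case I.

THEOREM 10. *Let $T$ be a K-automorphism and let $A$ be a finite set with $|A|\ge2$.*

(a) *The processes whose filtration is standard form a dense $G_\delta$ subset of $\mathcal P(A)$.*

(b) *If $h(T)<\log|A|$, then $T$ has an $A$-valued generator whose filtration is standard. Such generators form a dense $G_\delta$ subset of $\{X\in\mathcal P(A):h(X)=h(T)\}$.*

PROOF. We first prove the following claim. Let $X\in\mathcal P(A)$ with $h(X)=h(T)=h\in(0,\log|A|)$, let $m\ge1$ and let $0<\varepsilon<1$. Then $T$ has a generator $X''\in\mathcal P(A)$ with
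$$d(X,X'')<5\varepsilon\qquad\text{and}\qquad\alpha_m(X'')<5\varepsilon.\tag{10}$$

Put $\theta=\frac\varepsilon3\min(h,\log|A|-h)$. Take a $\gamma$-splitting, where
$$\gamma<\theta,\qquad\kappa\gamma<\varepsilon,\qquad\frac{\kappa\gamma\log|A|}{1-\kappa\gamma}<\theta.\tag{11}$$
By the Shannon–McMillan theorem for $(X,Y)$ and for $Y$, the quantity $H(\Lambda_{Y[0;L)})/L$ tends in $L^1$ to $h-h(Y)\in[h-\gamma,h]$. Let $\Lambda'_y$ be obtained from $\Lambda_y$ by replacing the last symbol with 1. For large $L$, the words $y$ with $|H(\Lambda'_y)/L-h|<\theta$ have total probability greater than $1-\varepsilon$. Call them good.

The entropy of a mixture of two laws exceeds the mixture of their entropies by an amount between $0$ and $\log2$. Let $y$ be good and $L$ large. Mixing $\Lambda'_y$ with weight $\varepsilon$ of the uniform law on words ending in 1 gives entropy greater than $(h+\theta)L$. Mixing it with weight $\varepsilon$ of the point mass at $1^L$ gives entropy less than $(h-\theta)L$.

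Thus, for every $t\in[h-\theta,h+\theta]$, some mixture $\nu_y$ satisfies $H(\nu_y)=tL$ and $\|\nu_y-\Lambda'_y\|\le\varepsilon$. For the remaining $y$, use the law chosen for a fixed good word. Then $\delta\le2\varepsilon+1/L$, whatever $t$ is. We take $L$ so large that also $1/L+2e_L<\varepsilon$.

Take $\zeta=\varepsilon$, $D$ as in Lemma 9, and $N$ so large that the terms $o(1)$ in Lemmas 8 and 9 are less than $\varepsilon$. Let $u$ be the density of the places in items 2 and 3, and let $v$ be the density of the places in cells. These numbers do not depend on $t$, and $u\le1-v\le\kappa\gamma$. Lemma 7 gives
$$h(X')=u\log2+vt.$$
By (11), the value $t=(h-u\log2)/v$ lies in $[h-\theta,h+\theta]$. With this choice $h(X')=h(T)$, and Lemmas 3, 8 and 9 give (10).

Since $\alpha_m$ is nondecreasing in $m$, the processes with standard filtration form the set $\bigcap_m\{\alpha_m<1/m\}$. Each set in this intersection is open by Lemma 2.

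For (b), the set $\{h(X)=h(T)\}$ is closed, and it is nonempty by [14]. The generators form a $G_\delta$ set, because approximating a given event within a given positive error by an event of $\sigma(X)$ is an open condition. By (10), the generators and each set $\{\alpha_m<1/m\}$ are dense in $\{h(X)=h(T)\}$. Baire's theorem gives (b).

For (a), let $X\in\mathcal P(A)$. If $h(X)=0$, then $X$ is constant, and if $h(X)=\log|A|$, then $X$ is i.i.d. In both cases $\mathcal F^X$ is standard. Otherwise we apply (10) to the factor generated by $X$, which is a K-automorphism. So each set $\{\alpha_m<1/m\}$ is dense in $\mathcal P(A)$, and (a) follows. $\square$

REMARK 11. Every $\{0,1\}$-valued stationary process with trivial tail is isomorphic to a $\{0,1\}$-valued process with standard filtration, by a recoding which changes an arbitrarily small proportion of the symbols. If its entropy is $\log2$, it is already i.i.d. Otherwise we use (b). Applying the theorem also to $T^{-1}$, we can make the filtration of the reversed process standard at the same time.

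**6. A product type filtration assuming the K-property.** Let $p$ be as in Section 3, and let $T$ be a K-automorphism with $h(T)=H(p)$. We use Case II, so $A=B\times\{0,1\}$, and we write $X_n=(\eta_n,Z_n)$.

Let $\mathcal D$ be the set of $X\in\mathcal P(A)$ such that $\eta_0$ has law $p$ and is independent of $\mathcal F^X_{-1}\vee\sigma(Z_0)$. It is closed, since it is defined by closed conditions on finite-dimensional laws. It is nonempty by Sinai's factor theorem, taking $Z$ constant. For $X\in\mathcal D$,
$$H(p)=h(T)\ge h(X)=H(Z_0\,|\,\mathcal F^X_{-1})+H(p).$$
Therefore $h(X)=H(p)$, each $Z_n$ is $\mathcal F^X_{n-1}$-measurable, and
$$\mathcal F^X_n=\mathcal F^X_{n-1}\vee\sigma(\eta_n).\tag{12}$$

When $p$ is not uniform, standardness and (12) do not imply product type (see [8]). We therefore define $\beta_m(X)$ as in (1), allowing only couplings in which $\eta^2(-n;0]$ is a twist of $\eta^1(-n;0]$. The choices in the twist may depend on both pasts. The second part of the next lemma is Vershik's argument [23], also used in [2], Section 4.

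LEMMA 12. *Each $\beta_m$ is upper semicontinuous on $\mathcal D$. If $X\in\mathcal D$ and $\beta_m(X)=0$ for all $m$, then $\mathcal F^X=\mathcal F^W$ for a sequence $(W_n:n\le0)$ of i.i.d. r.v.'s with law $p$.*

PROOF. For $X\in\mathcal D$, the law $\mu^X$ of Lemma 2 belongs to the finite set of predictable laws on $A^n$. For fixed $n$, the infimum defining $\beta_m$ has the form (3), with $e$ replaced by a function on the square of this finite set. It is continuous in $X$ by (2). This proves the first assertion.

Assume that all $\beta_m(X)$ vanish. Let $t\le0$ and $\varepsilon>0$, and let $\Psi$ be a finite-valued $\mathcal F^X_t$-measurable r.v. We claim there are $t'<t$ and a twist $W(t';t]$ of $\eta(t';t]$, whose choice at time $k$ is $\mathcal F^X_{k-1}$-measurable, such that $\Psi$ equals a function of $W(t';t]$ with probability greater than $1-\varepsilon$.

Indeed, approximate $\Psi$ by a function of $X(t-m;t]$, with error probability less than $\varepsilon/2$. Take a coupling which witnesses $\beta_m(X)<\varepsilon/2$, shifted so that it runs from $t'$ to $t$, and identify $X^1$ with $X$. The past $X^2(-\infty;t']$ is independent of $X^1$. By Fubini's theorem we can fix its value and keep the failure probability below $\varepsilon/2$. Then $X^2(t';t]$ is a function of $W(t';t]=\eta^2(t';t]$, and the claim follows.

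Any such $W_k$ has law $p$, is independent of $\mathcal F^X_{k-1}$, and can replace $\eta_k$ in (12). Start with $t_1=-1$ and $W_0=\eta_0$. When $W(t_j;0]$ has been defined, we have
$$X(t_j;0]=\Psi_j(W(t_j;0]),$$
where $\Psi_j$ is an $\mathcal F^X_{t_j}$-measurable random map between two finite sets. Apply the claim to $\Psi_j$, with $\varepsilon=1/j$, to define $t_{j+1}$ and $W(t_{j+1};t_j]$. Then $X(t_j;0]$ equals a function of $W(t_{j+1};0]$ with probability greater than $1-1/j$. Hence $\mathcal F^X_0=\mathcal F^W_0$.

Finally, $\mathcal F^W_n\subseteq\mathcal F^X_n$ and $W(n;0]$ is independent of $\mathcal F^X_n$. So the conditional expectation given $\mathcal F^X_n$ of any bounded function of $W$ is $\mathcal F^W_n$-measurable. This gives $\mathcal F^X_n=\mathcal F^W_n$ for all $n\le0$. $\square$

It remains to find predictable laws for the cells. We use the interval algorithm of [10], with a short seed placed at the beginning of the cell.

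LEMMA 13. *Let $X\in\mathcal D$ and $0<\varepsilon<1/2$. Take a $\gamma$-splitting with $\sqrt\gamma<\varepsilon$ and $\psi(\sqrt\gamma)<\frac12\varepsilon^2\log(1/\rho)$. For every large $L$ there are predictable laws $\nu_y$ on $A^L$, carried by words whose last bit is 1, for which the quantity $\delta$ in* (9) *is at most $4\varepsilon$.*

PROOF. Put $\ell=\lceil\varepsilon L\rceil$ and $y=Y[0;L)$. For $\ell\le k<L$, let $q_k$ be the law of $\eta_k$ given $y$, $X[\ell;k)$ and $Z_k$. Without the conditioning on $y$, this law is $p$. So the mean relative entropy of $q_k$ with respect to $p$ is the conditional mutual information between $\eta_k$ and $y$. By the chain rule, these quantities add up to at most $H(y)\le\gamma L$. Pinsker's inequality gives
$$\sum_{k=\ell}^{L-1}\mathbb E\|q_k-p\|\le L\sqrt\gamma.\tag{13}$$

Let $c[0;L)$ be random letters, independent of $y$. We generate a copy of $X[\ell;L)$, given $y$, place by place. First draw $Z_k$ from its law given $y$ and $X[\ell;k)$. Then draw $\eta_k$, conditionally on $c_k$, according to a maximal coupling of $p$ and $q_k$. By (13), the mean number of $k$ with $\eta_k\ne c_k$ is at most $L\sqrt\gamma$.

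Since $h(X)=H(p)$, we have $H(Z[\ell;L)\,|\,\eta[\ell;L))=o(L)$. Fano's inequality and the concavity of $\psi$ now give, for large $L$,
$$H\big(X[\ell;L)\,|\,y,c[\ell;L)\big)\le L\psi(\sqrt\gamma)+o(L)\le\tfrac12\varepsilon^2L\log(1/\rho).\tag{14}$$

Make all these draws with a single uniform point $U$, independent of $(y,c[\ell;L))$, whose first $\ell$ digits are $c[0;\ell)$. At each draw we subdivide the current interval in the required proportions and keep the half-open piece containing $U$. Then $Z_k$ is a function of $y$, $c[\ell;k)$ and $U$.

The length of the final interval is the conditional probability of the word $X[\ell;L)$ obtained, given $y$ and $c[\ell;L)$. By (14) and Markov's inequality, this length is at least $\rho^{\varepsilon L/2}$ with probability at least $1-\varepsilon$. Given $y$, $c[\ell;L)$ and the word obtained, $U$ is uniform on the final interval.

Let $\widehat U$ be the left endpoint of the interval with digits $c[0;\ell)$, so that $0\le U-\widehat U\le\rho^{\varepsilon L}$. It follows that $\widehat U$ and $U$ produce the same word, except with probability at most $\varepsilon+\rho^{\varepsilon L/2}$.

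Define $\nu_y$ as the law of the word with letters $c[0;L)$ whose bits are the $Z_k$ produced by $\widehat U$ for $\ell\le k<L-1$, and 1 elsewhere. This law is predictable, and for large $L$,
$$\delta\le(\ell+1)/L+\sqrt\gamma+\varepsilon+\rho^{\varepsilon L/2}\le4\varepsilon.\qquad\square$$

THEOREM 14. *Let $p$ be a strictly positive probability vector on a finite set $B$, with at least two equal entries. Every K-automorphism $T$ of entropy $H(p)$ has a generator $X$, with at most $2|B|$ values, such that*
$$\sigma(X_k:k\le n)=\sigma(W_k:k\le n)\qquad\text{for all }n\le0,$$
*where $(W_n:n\le0)$ is a sequence of i.i.d. r.v.'s with law $p$.*

PROOF. Let $X\in\mathcal D$, $m\ge1$ and $0<\varepsilon<1/2$. Choose $\gamma$ as in Lemma 13, with also $\kappa\gamma<\varepsilon$. Then choose $L$ and $(\nu_y)$ as in that lemma, with also $2e_L<\varepsilon$. Construct $X'$ with $\zeta=\varepsilon$, $D$ as in Lemma 9, and $N$ large.

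By Lemma 7, each letter of $X'$ has law $p$ given the past, and each bit is determined by the past. So $h(X')=H(p)=h(T)$, and every process of $T$ with the law of $X'$ belongs to $\mathcal D$. Lemmas 3, 8 and 9 give a generator $X''\in\mathcal D$ with $d(X,X'')<7\varepsilon$ and $\beta_m(X'')<5\varepsilon$.

Thus the generators form a dense $G_\delta$ subset of the complete space $\mathcal D$, and each open set $\{\beta_m<1/m\}$ is dense in $\mathcal D$. By Baire's theorem, some generator lies in all these sets. Since $\beta_m$ is nondecreasing in $m$, all its coefficients $\beta_m$ vanish, and Lemma 12 applies. $\square$

COROLLARY 15. *For an automorphism $T$ of finite entropy, the following are equivalent:*

(i) *$T$ is a K-automorphism;*

(ii) *$T$ has a finite generator whose filtration is standard;*

(iii) *$T$ has a finite generator whose filtration is generated by an i.i.d. sequence.*

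PROOF. The implications (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i) were recalled in Section 1. For $k\ge2$, the entropies of the vectors $(a,\dots,a,1-ka)$, with $0<a\le1/(k+1)$, cover $(0,\log(k+1)]$. So Theorem 14 gives (i) $\Rightarrow$ (iii). $\square$

REMARK 16. The hypothesis on $p$ cannot be dropped. Suppose its entries are distinct and $\mathcal F^X=\mathcal F^W$. Then $p(W_n)$ is the conditional probability, given $\mathcal F^X_{n-1}$, of the symbol observed at time $n$. This forces $W_n=W_0\circ T^n$, so $T$ is Bernoulli.

REMARK 17. Take $p=(1/2,1/2)$ and apply Theorem 14 to $T^{-1}$. Every K-automorphism of entropy $\log2$ is then the natural extension of a uniformly two-to-one endomorphism whose decreasing sequence of $\sigma$-fields is isomorphic to that of the one-sided 2-shift. This includes the $[T,T^{-1}]$ transformation, which is not even loosely Bernoulli [13].
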